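\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\mt}{\emptyset}
\newcommand{\Eq}{\operatorname{E}}
\newcommand{\Tr}{\operatorname{T}}
\newcommand{\Avt}{\operatorname{AVT}}
\newcommand{\fty}{\operatorname{fin}}
\newcommand{\sca}[1]{\langle#1\rangle}
\newcommand{\nor}[1]{\Vert#1\Vert}

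\begin{document}

\title[Level functionals and equilibrium states]{Level functionals and the equilibrium states of Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kakariadis' parametrization of the equilibrium states of Pimsner algebras of finite rank, and of his entropy formula for the critical inverse temperature.
A trace on the diagonal induces a positive functional on each level of the Fock module, and the creation operators shift this sequence of functionals.
Its sum gives the states of finite type, its limit gives the states of infinite type, and a weighted average of it locates the critical values.
The proof needs no inductive limit, uniqueness theorem, perturbation of the dynamics or spectral theory.
It also shows that states of infinite type occur exactly at the finite tracial entropies.
\end{abstract}

\maketitle

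\section{Introduction}

To a C*-correspondence $X$ over $A$, Pimsner \cite{Pim97} attached the algebra $\T_X$ of creation operators on the Fock module.
Its quotients $\O(J,X)$ include the Cuntz-Krieger algebras and the crossed products by $\mathbb Z$.
Each of them carries a circle action, which can be viewed as a time evolution.
The equilibrium states of this evolution were first found for the Cuntz algebras \cite{Eva80, OlePed78}, and a general theory was built by Pinzari-Watatani-Yonetani \cite{PWY00} and Laca-Neshveyev \cite{LacNes04}.

For $X$ of finite rank, Kakariadis \cite{Kak17} parametrized the equilibrium states of every $\O(J,X)$ by traces on $A$.
He then showed that the infimum of the entropies of these traces governs the critical inverse temperature.
The purpose of this paper is to derive these results from one elementary identity.

\subsection{Motivation}

The known proofs have two substantial steps.
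The first is to extend a trace on $A$ to an equilibrium state when its Gibbs series diverges.
Laca-Neshveyev \cite[Theorem 2.1]{LacNes04} perturb the dynamics, write the trace as a convergent series for each perturbation, form the Gibbs states of the induced traces, and pass to a cluster point.
Afsar-Larsen-Neshveyev \cite[Section 3]{ALN20} use the same device for product systems.
Kakariadis \cite[Theorem 7.1]{Kak17}, following Kajiwara-Watatani \cite{KajWat13}, reduces to an injective correspondence by the Gauge-Invariant-Uniqueness-Theorem and then works in an inductive limit; see also \cite{Kak18}.
Further constructions are due to Goffeng-Rennie-Usachev \cite{GRU19}, through extended limits of Gibbs states, and to Mukohara-Suzuki \cite[Section 8]{MukSuz26}, who treat weights without passing through $\T_X$.

The second step is to produce a state at the largest critical value.
For this \cite{Kak17} appeals to the Perron-Frobenius theorem of \cite[Theorem 2.5]{PWY00}, whose proof uses resolvents and traces on an enveloping von Neumann algebra.

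We handle both steps with the same functionals that give the Gibbs states.
Fix a unit decomposition $\{x_1,\dots,x_d\}$ of $X$, a trace $\tau$ on $A$ and an inverse temperature $\be$.
The \emph{level functionals}
\[
\om_k^\tau(f) := e^{-k\be}\sum_{|\mu|=k}\tau(\sca{x_\mu, f x_\mu})
\]
are positive on the whole of $\T_X$.
They satisfy the KMS-condition up to a shift of the index:
\begin{equation}\label{eq:intro}
\om_k^\tau(t(\xi)f) = e^{-n\be}\,\om_{k-n}^\tau(f\,t(\xi)) \quad\text{for } \xi\in X^{\otimes n}.
\end{equation}
Hence any shift-invariant way of combining them produces an equilibrium state, and positivity never has to be checked.

\subsection{Decomposition and parametrization}

Every equilibrium state of $\O(J,X)$ splits uniquely into a finite and an infinite part (Theorem \ref{T:wold} and Proposition \ref{P:quot}).
The two parts are parametrized by
\[
\Phi(\tau) = \frac{\sum_k \om_k^\tau}{\sum_k\om_k^\tau(1)}
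\qquad\text{and}\qquad
\Psi(\tau) = \lim_k \om_k^\tau .
\]
Here $\Phi$ is defined on the tracial states that vanish on $J$ and have a convergent series (Theorem \ref{T:fin}), and $\Psi$ is defined on the averaging traces (Theorem \ref{T:inf}).
The limit exists because the sequence is eventually constant on each monomial.
This observation replaces the first step above.

The functionals $\om_k^\tau$ are not new.
They are the induced traces of \cite[Section 1]{LacNes04}, and their sum is the Gibbs state of \cite{Eva80, LacNes04}.
Their restrictions to gauge-invariant subalgebras appear in \cite[Section 2]{LacNes04} and in the proof of \cite[Theorem 7.1]{Kak17}.
A limit over levels is used for self-similar actions in \cite[Section 7]{LRRW14}.
Our treatment of the decomposition and of the finite part condenses arguments from \cite{ExeLac03, Kak17, LacNes04, LacRae10}.
The saving comes from keeping the $\om_k^\tau$ on all of $\T_X$ and using \eqref{eq:intro} for the infinite part and the entropy as well.

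\subsection{Entropy}

The entropy $h_X^\tau$ of a tracial state $\tau$ is the exponential growth rate of $\sum_{|\mu|=k}\tau(\sca{x_\mu,x_\mu})$.
In Theorem \ref{T:ent} we obtain the main formula of \cite{Kak17},
\[
\inf\{\be>0 \mid \T_X \text{ has an equilibrium state at } \be\} = \max\big\{0,\ \inf_\tau h_X^\tau\big\},
\]
together with the attainment of the infimum and the statements on the strong entropy.

The second step above is replaced by averaging the $\om_k^\tau$ with weights $r^{|k-N|}$ and letting $r\uparrow 1$.
The use of slowly varying weights goes back to Patterson \cite{Pat76}.
This yields more than is needed: a state of infinite type exists at $\be$ if and only if $\be$ is a tracial entropy (Proposition \ref{P:spec}).
We have not found this equivalence in the literature in this generality.
The extreme values are treated in \cite[Corollary 2.6]{PWY00} and \cite[Section 7]{ALN20}, and traces with a divergent Gibbs series in \cite{GRU19}.

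The proofs use only the definitions and basic facts on positive functionals and Hilbert modules.
We assume nothing about $X$ beyond finite rank.
References attached to statements indicate the results of \cite{Kak17} that they recover, and Section \ref{S:com} compares conventions.
The ground states considered in \cite{Kak17} are a separate matter and are not revisited.

\section{Preliminaries}

\subsection{C*-correspondences}

Our terminology is that of \cite{Kat04}.
Throughout, $X$ is a C*-correspondence over $A\neq 0$ with left action $\phi_X$.
We assume that it has \emph{finite rank}, that is, it has a \emph{unit decomposition}: a family $x=\{x_1,\dots,x_d\}$ in its unit ball with $\xi=\sum_i x_i\sca{x_i,\xi}$ for all $\xi\in X$.
Put $A^1=A$ if $A$ has a unit that acts as the identity on $X$.
Otherwise let $A^1$ be $A$ with a new unit adjoined, acting as the identity on $X$.
Set
\[
\F := A^1\oplus X\oplus X^{\otimes 2}\oplus\cdots .
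\]
For $\xi\in X^{\otimes n}$ let $t(\xi)$ be the operator $\zeta\mapsto\xi\otimes\zeta$ on $\F$.
Here $X^{\otimes 0}=A$, and we write $a$ for $t(a)$.
We have $t(\eta)^*t(\xi)=\sca{\eta,\xi}$ when $\xi,\eta\in X^{\otimes n}$.
The algebra $\T_X$ is the closed linear span of the \emph{monomials}
\[
t(\xi)t(\eta)^* \quad\text{with } \xi\in X^{\otimes n},\ \eta\in X^{\otimes m},\ n,m\geq 0.
\]
The letters $\xi,\eta,n,m$ keep this meaning below.
We put $\T_X^1:=\T_X+\bC 1$.

For a word $\mu=\mu_1\cdots\mu_k$ let $x_\mu=x_{\mu_1}\otimes\cdots\otimes x_{\mu_k}$ and $t_\mu=t(x_\mu)$, with $x_\mt=1$ and $t_\mt=1$.
Let $p_k$ be the projection onto level $k$ of $\F$, and let $q_k$ be the projection onto the levels $\geq k$.
By induction the $x_\mu$ with $|\mu|=k$ form a unit decomposition of level $k$, so
\begin{equation}\label{eq:frame}
p_k\zeta=\sum_{|\mu|=k}x_\mu\sca{x_\mu,\zeta},
\qquad
q_k=\sum_{|\mu|=k}t_\mu t_\mu^*,
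\qquad
p_k=\sum_{|\mu|=k}t_\mu p_0t_\mu^*.
\end{equation}
These projections lie in $\T_X^1$ and commute with $A$, and $q_1\in\T_X$.
Define $\psi\colon A^1\to A$ by $\psi(a)=\sum_i\sca{x_i,ax_i}$.
Then $\psi^k(a)=\sum_{|\mu|=k}\sca{x_\mu,ax_\mu}$.

For an ideal $J$ of $A$, the algebra $\O(J,X)$ is the quotient of $\T_X$ by the ideal generated by the elements $a-aq_1=ap_0$ with $a\in J$.
Thus $J=0$ gives $\T_X$, and Katsura's ideal gives $\O_X$.
We view functionals on $\O(J,X)$ as functionals on $\T_X$.

\subsection{Units}\label{Ss:units}

Nothing in this subsection is needed when $A^1=A$.
The elements of $\T_X$ have range in the usual Fock module $\F X=A\oplus X\oplus\cdots$.
If $f\in\T_X$ vanishes on $\F X$ then $ff^*=0$, so our $\T_X$ is the usual one.
Positive functionals on $A$ and $\T_X$ are extended to $A^1$ and $\T_X^1$ by taking the norm as the value at $1$.
Weak*-topologies always refer to $A$ and $\T_X$.

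If $(e_j)$ is an approximate identity for $A$, then testing on monomials shows that $u_j:=q_1+e_jp_0$ is one for $\T_X$.
Hence $\vphi(p_0)=\lim_j\vphi(e_jp_0)$ for every positive functional $\vphi$ on $\T_X$.
In other words, the extension of $a\mapsto\vphi(ap_0)$ from $A$ to $A^1$ is given by the same formula.

\subsection{Kubo-Martin-Schwinger states}

The gauge action multiplies $t(\xi)t(\eta)^*$ by $z^{n-m}$, and the dynamics is obtained by putting $z=e^{is}$ for $s\in\bR$.
The monomials span a dense invariant $*$-algebra of analytic elements.
So the KMS-condition \cite[Section 5.3.1]{BraRob97} for a positive functional $\vphi$ at $\be\in\bR$ reads
\begin{equation}\label{eq:kms0}
\vphi(gf)=e^{-(n-m)\be}\vphi(fg) \quad\text{for all } g=t(\xi)t(\eta)^* \text{ and } f\in\T_X.
\end{equation}
This is equivalent to
\begin{equation}\label{eq:kms}
\vphi(t(\xi)f)=e^{-n\be}\vphi(f\,t(\xi)) \quad\text{for all } n\geq 0,\ \xi\in X^{\otimes n},\ f\in\T_X.
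\end{equation}
Indeed, \eqref{eq:kms} follows by taking $\eta=e_j$.
Conversely, \eqref{eq:kms} and its adjoint move the two factors of $g$ one after the other.

Both identities extend to $f\in\T_X^1$ by using $(u_j)$.
Taking $f=1$ in \eqref{eq:kms0} shows that $\vphi$ is gauge-invariant when $\be\neq 0$.
At $\be=0$ we include gauge-invariance in the definition.
A \emph{KMS-functional} is therefore a positive gauge-invariant functional that satisfies \eqref{eq:kms}.
It is determined by its restriction to $A$, since
\begin{equation}\label{eq:det}
\vphi(t(\xi)t(\eta)^*)=\delta_{n,m}\,e^{-n\be}\vphi(\sca{\eta,\xi}).
\end{equation}

\begin{definition}
A KMS-functional $\vphi$ is of \emph{finite type} if $\sum_k\vphi(p_k)=\vphi(1)$, and of \emph{infinite type} if $\vphi(p_0)=0$.
We write $\Eq_\be(\cdot)$ for the set of KMS-states at $\be$, and $\Eq_\be^{\fty}(\cdot)$ and $\Eq_\be^\infty(\cdot)$ for those of each type.
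\end{definition}

\section{The level functionals}

Fix $\be\in\bR$.
By a \emph{trace} on $A$ we mean a bounded positive tracial functional, and $\Tr(A)$ denotes the set of tracial states.

\begin{definition}
For a trace $\tau$ and $k\geq 0$ define
\[
\om_k^\tau(f):=e^{-k\be}\sum_{|\mu|=k}\tau(\sca{x_\mu,fx_\mu}) \quad\text{for } f\in\T_X^1.
\]
We put $\om_k^\tau:=0$ for $k<0$, and $c_{\tau,\be}:=\sum_k\om_k^\tau(1)\in[0,\infty]$.
\end{definition}

Each $\om_k^\tau$ is positive and gauge-invariant.
Its norm on $\T_X$ is $\lim_j\om_k^\tau(u_j)=\om_k^\tau(1)$.
Moreover
\begin{equation}\label{eq:level}
\om_k^\tau(f)=\om_k^\tau(p_kfp_k)
\qquad\text{and}\qquad
\om_k^\tau(a)=e^{-k\be}\tau\psi^k(a) \ \text{ for } a\in A^1,\ k\geq0.
\end{equation}

\begin{proposition}\label{P:shift}
The functionals $\om_k^\tau$ do not depend on the unit decomposition, and
\begin{equation}\label{eq:shift}
\om_k^\tau(t(\xi)f)=e^{-n\be}\,\om_{k-n}^\tau(f\,t(\xi)) \quad\text{for all } \xi\in X^{\otimes n},\ f\in\T_X^1.
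\end{equation}
\end{proposition}

\begin{proof}
If $k<n$ then both sides vanish.
Otherwise let $\mu$ and $\nu$ run over the words of length $k$ and $k-n$, respectively.
The vector $t(\xi)^*x_\mu$ lies in level $k-n$, and $t(\xi)x_\nu$ lies in level $k$.
So \eqref{eq:frame} and the trace property give
\begin{align*}
\sum_\mu\tau(\sca{x_\mu,t(\xi)fx_\mu})
&=\sum_{\mu,\nu}\tau\big(\sca{x_\mu,t(\xi)x_\nu}\sca{x_\nu,fx_\mu}\big)\\
&=\sum_{\mu,\nu}\tau\big(\sca{x_\nu,fx_\mu}\sca{x_\mu,t(\xi)x_\nu}\big)
=\sum_\nu\tau(\sca{x_\nu,f\,t(\xi)x_\nu}).
\end{align*}
Multiplying by $e^{-k\be}$ gives \eqref{eq:shift}.
For independence, repeat the computation with $1$ in place of $t(\xi)$ and with the $x_\nu$ taken from a second unit decomposition.
\end{proof}

The choice $f=t(\eta)^*$, together with gauge-invariance, gives
\begin{equation}\label{eq:mono}
\om_k^\tau(t(\xi)t(\eta)^*)=\delta_{n,m}\,e^{-n\be}\,\om_{k-n}^\tau(\sca{\eta,\xi}).
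\end{equation}

\begin{corollary}\label{C:sum}
If $c_{\tau,\be}<\infty$ then $\Omega_\tau:=\sum_k\om_k^\tau$ is a KMS-functional of finite type.
Its norm is $c_{\tau,\be}$, and $\Omega_\tau(ap_0)=\tau(a)$ for all $a\in A$.
\end{corollary}

\begin{proof}
The series converges in norm, and summing \eqref{eq:shift} over $k$ gives \eqref{eq:kms}.
By \eqref{eq:level} we have $\Omega_\tau(p_k)=\om_k^\tau(1)$ and $\Omega_\tau(ap_0)=\om_0^\tau(a)=\tau(a)$.
\end{proof}

\section{Wold decomposition}

For a KMS-functional $\vphi$ put $\tau_\vphi(a):=\vphi(ap_0)$.
This is a trace on $A$, by the case $n=0$ of \eqref{eq:kms} and because $p_0$ commutes with $A$.
Its norm is $\vphi(p_0)$.

\begin{theorem}[{\cite[Theorem 4.6]{Kak17}}]\label{T:wold}
Every KMS-functional $\vphi$ is, in exactly one way, the sum of a KMS-functional of finite type and one of infinite type.
The first summand is $\Omega_{\tau_\vphi}$, and it has norm $\sum_k\vphi(p_k)$.
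\end{theorem}

\begin{proof}
Write $\tau=\tau_\vphi$ and let $f\in\T_X^1$.
For $|\mu|=k$ we have $p_kt_\mu=t_\mu p_0$ and $p_0t_\mu^*ft_\mu p_0=\sca{x_\mu,fx_\mu}p_0$.
Hence \eqref{eq:frame} and \eqref{eq:kms} give
\[
\vphi(p_kfp_k)
=\sum_{|\mu|=k}\vphi(t_\mu p_0t_\mu^*fp_k)
=e^{-k\be}\sum_{|\mu|=k}\vphi(p_0t_\mu^*ft_\mu p_0)
=\om_k^\tau(f).
\]
By \eqref{eq:kms0} we have $\vphi(pf)=\vphi(pfp)$ whenever $p$ is one of the projections $p_k$ or $q_N$.
Since $1=p_0+\dots+p_{N-1}+q_N$, it follows that
\[
\vphi(f)=\sum_{k<N}\om_k^\tau(f)+\vphi(q_Nfq_N).
\]
Thus $c_{\tau,\be}=\sum_k\vphi(p_k)\leq\vphi(1)$, and $\vphi-\Omega_\tau=\lim_N\vphi(q_N\cdot q_N)$ is positive.
This difference is gauge-invariant, satisfies \eqref{eq:kms} and vanishes at $p_0$.
That proves existence.

If $\vphi$ is of finite type then the difference vanishes at $1$, so $\vphi=\Omega_{\tau_\vphi}$.
Now let $\vphi=\vphi'+\vphi''$ with $\vphi'$ of finite type and $\vphi''$ of infinite type.
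Then $\tau_{\vphi''}=0$, and therefore $\vphi'=\Omega_{\tau_{\vphi'}}=\Omega_{\tau_\vphi}$.
\end{proof}

For a state $\vphi$, normalizing the non-zero summands gives the unique convex decomposition $\vphi=\la\vphi_{\fty}+(1-\la)\vphi_\infty$ with $\la=\sum_k\vphi(p_k)$.
The elements $e_jp_0+p_1+\dots+p_N$ form an approximate identity for $\K(\F X)$, so $\la$ is the norm of $\vphi$ on this ideal.
Thus $\vphi$ is of finite type exactly when it restricts to a state of $\K(\F X)$, and of infinite type exactly when it vanishes there.

The passage to quotients is as in \cite[Theorem 2.5]{LacNes04}.

\begin{proposition}\label{P:quot}
A KMS-functional $\vphi$ factors through $\O(J,X)$ if and only if $\tau_\vphi|_J=0$.
Consequently Theorem \ref{T:wold} holds for every $\O(J,X)$, and
\[
\Eq_\be^\infty(\O(J,X))=\Eq_\be^\infty(\T_X)=\Eq_\be(\O(A,X)).
\]
\end{proposition}

\begin{proof}
The condition is clearly necessary.
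Suppose that it holds, and let $a\in J$ and $f\in\T_X$.
Then $|\vphi(ap_0f)|^2\leq\tau_\vphi(aa^*)\vphi(f^*f)=0$.
By \eqref{eq:kms0} we get $\vphi(gap_0f)=0$ for every monomial $g$, so $\vphi$ vanishes on the ideal generated by $Jp_0$.
The consequences follow because $\vphi$ and its finite part have the same trace $\tau_\vphi$, and because infinite type means $\tau_\vphi=0$.
\end{proof}

\section{The finite part of the equilibrium states}

Put $\Tr_\be(A):=\{\tau\in\Tr(A)\mid c_{\tau,\be}<\infty\}$.

\begin{theorem}[{\cite[Theorems 6.1 and 6.4, Corollary 6.2]{Kak17}}]\label{T:fin}
For every ideal $J$ of $A$, the formula $\Phi(\tau):=c_{\tau,\be}^{-1}\,\Omega_\tau$ defines a bijection
\[
\Phi\colon\{\tau\in\Tr_\be(A)\mid\tau|_J=0\}\to\Eq_\be^{\fty}(\O(J,X)).
\]
It satisfies $\Phi(\tau)(p_0)=c_{\tau,\be}^{-1}$ and
\[
\Phi(\tau)(t(\xi)t(\eta)^*)
=\delta_{n,m}\,c_{\tau,\be}^{-1}\sum_{k\geq0}e^{-(k+n)\be}\sum_{|\mu|=k}\tau(\sca{\eta\otimes x_\mu,\xi\otimes x_\mu}).
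\]
For $\tau=\la\tau_1+(1-\la)\tau_2$ with $\tau_1,\tau_2$ in the domain and $\la\in[0,1]$, we have
\[
\Phi(\tau)=\la\frac{c_{\tau_1,\be}}{c_{\tau,\be}}\Phi(\tau_1)+(1-\la)\frac{c_{\tau_2,\be}}{c_{\tau,\be}}\Phi(\tau_2),
\]
and both $\Phi$ and $\Phi^{-1}$ preserve extreme points.
The map $\Phi^{-1}$ is weak*-continuous.
If $\Eq_\be^{\fty}(\O(J,X))$ is weak*-closed then $\Phi$ is a homeomorphism of weak*-compact sets.
\end{theorem}

\begin{proof}
By Corollary \ref{C:sum} and Theorem \ref{T:wold}, the maps $\tau\mapsto\Omega_\tau$ and $\vphi\mapsto\tau_\vphi$ are mutually inverse affine bijections between the traces with $c_{\tau,\be}<\infty$ and the KMS-functionals of finite type.
Normalizing and applying Proposition \ref{P:quot} gives the bijection $\Phi$, with $\Phi^{-1}(\vphi)=\tau_\vphi/\vphi(p_0)$.
The values on monomials come from summing \eqref{eq:mono}.

The formula for convex combinations holds because $\Omega_\tau$ and $c_{\tau,\be}$ are affine in $\tau$.
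It shows that $\Phi$ maps each open segment onto an open segment, so extreme points correspond.
Finally, $\Phi^{-1}$ is continuous because $\vphi(p_0)=1-\vphi(q_1)$.
A weak*-closed set of states is compact, and a continuous bijection from a compact space onto a Hausdorff space is a homeomorphism.
\end{proof}

\section{The infinite part of the equilibrium states}

\begin{definition}\label{D:avt}
The set $\Avt_\be(A)$ of \emph{averaging traces} consists of the traces $\tau$ with
\[
\tau\psi(a)=e^\be\tau(a) \ \text{ for all } a\in A,
\qquad\text{and}\qquad
\tau\psi(1)=e^\be.
\]
\end{definition}

The second condition is a normalization.
If the left action is non-degenerate then $\psi(e_j)\to\psi(1)$, and given the first condition it says that $\tau$ is a state, as in \cite{Kak17}.
For degenerate left actions see Remark \ref{R:deg}.

\begin{theorem}[{\cite[Theorem 7.1]{Kak17}}]\label{T:inf}
For every ideal $J$ of $A$, the weak*-limit $\Psi(\tau):=\lim_k\om_k^\tau$ defines an affine weak*-homeomorphism
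\[
\Psi\colon\Avt_\be(A)\to\Eq_\be^\infty(\O(J,X)) \quad\text{with}\quad \Psi(\tau)|_A=\tau.
\]
Every averaging trace vanishes on $I:=\{a\in A\mid\lim_k\nor{\phi_X(a)\otimes\mathrm{id}_{X^{\otimes k-1}}}=0\}$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:quot} we may take $J=0$.
Let $\tau\in\Avt_\be(A)$.
By \eqref{eq:level} we have $\om_k^\tau|_A=\tau$ for $k\geq0$.
As $\psi(1)\in A$, we also have $\om_k^\tau(q_1)=\om_k^\tau(1)=1$ for $k\geq1$.
So \eqref{eq:mono} becomes
\begin{equation}\label{eq:const}
\om_k^\tau(t(\xi)t(\eta)^*)=\delta_{n,m}\,e^{-n\be}\tau(\sca{\eta,\xi}) \quad\text{for all } k\geq n.
\end{equation}
The states $\om_k^\tau$ are thus eventually constant on a dense subspace, and hence they converge.
The limit satisfies \eqref{eq:kms} by \eqref{eq:shift}, and it takes the value $1$ at $q_1$.
It is therefore a KMS-state of infinite type that extends $\tau$.

Conversely, let $\vphi\in\Eq_\be^\infty(\T_X)$.
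For $a\in A^1$ we have $\vphi(ap_0)=0$, so
\[
\vphi(a)=\vphi(q_1a)=\sum_i\vphi(t_it_i^*a)=e^{-\be}\sum_i\vphi(t_i^*at_i)=e^{-\be}\vphi(\psi(a)).
\]
Thus $\vphi|_A\in\Avt_\be(A)$, and $\vphi=\Psi(\vphi|_A)$ by \eqref{eq:det}.
Restriction to $A$ is affine and continuous.
Its inverse $\Psi$ is continuous by \eqref{eq:const}, since its values have norm one.
Finally, $|\tau(a)|=|\om_k^\tau(a)|\leq\nor{p_kap_k}$ for all $k\geq1$, and $\nor{p_kap_k}\to0$ when $a\in I$.
\end{proof}

\section{Entropy}

\begin{definition}
With $\log0=-\infty$, the entropies of $\tau\in\Tr(A)$ and of the unit decomposition $x$ are
\[
h_X^\tau:=\limsup_k\frac1k\log\tau\psi^k(1)
\qquad\text{and}\qquad
h_X^x:=\limsup_k\frac1k\log\nor{\psi^k(1)}.
\]
The \emph{strong entropy} $h_X^s$ is the infimum of $h_X^x$ over all unit decompositions.
We also put
\[
H_X:=\{h_X^\tau\mid\tau\in\Tr(A)\}
\qquad\text{and}\qquad
h_X:=\inf\{\be>0\mid\Eq_\be(\T_X)\neq\mt\},
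\]
where $\inf\mt=\infty$.
\end{definition}

By \eqref{eq:level} we have
\begin{equation}\label{eq:root}
\limsup_k\om_k^\tau(1)^{1/k}=e^{h_X^\tau-\be}.
\end{equation}
In particular $h_X^\tau$ does not depend on the unit decomposition.

\begin{proposition}\label{P:spec}
For $\be\in\bR$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Eq_\be^\infty(\T_X)\neq\mt$;
\item[(ii)] $\be\in H_X$;
\item[(iii)] $\be$ lies in the closure of $H_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) holds then there is a $\tau\in\Avt_\be(A)$.
It has $\om_k^\tau(1)=1$ for $k\geq1$, so $\tau/\nor{\tau}$ has entropy $\be$.
Clearly (ii) implies (iii).

Assume (iii) and let $0<r<1$.
By \eqref{eq:root} we can choose $\tau\in\Tr(A)$ so that the numbers $a_k:=\om_k^\tau(1)$ satisfy
\[
r<\limsup_k a_k^{1/k}<r^{-1}.
\]
The first inequality provides an $N$ with $r^N\leq(1-r)a_N$.
Put $w_k:=r^{|k-N|}$.
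The second inequality shows that $Z:=\sum_{k\geq0}w_ka_k$ is finite, and $Z\geq a_N>0$.
Hence
\[
\vphi_r:=Z^{-1}\sum_{k\geq0}w_k\,\om_k^\tau
\]
is a gauge-invariant state, with $\vphi_r(p_0)=r^N/Z\leq1-r$.
Since $|w_{k+n}-w_k|\leq(r^{-n}-1)w_k$, the identity \eqref{eq:shift} gives
\begin{align*}
\big|e^{n\be}\vphi_r(t(\xi)f)-\vphi_r(f\,t(\xi))\big|
&=Z^{-1}\Big|\sum_{k\geq0}(w_{k+n}-w_k)\,\om_k^\tau(f\,t(\xi))\Big|\\
&\leq(r^{-n}-1)\nor{f}\,\nor{\xi}
\end{align*}
for all $\xi\in X^{\otimes n}$ and $f\in\T_X$.
Therefore any weak*-cluster point of the $\vphi_r$ as $r\uparrow1$ satisfies \eqref{eq:kms} and takes the value $1$ at $q_1$.
It is a KMS-state of infinite type.
\end{proof}

\begin{theorem}[{\cite[Propositions 5.7 and 7.2, Corollaries 6.3 and 7.3]{Kak17}}]\label{T:ent}
Let $\be\in\bR$ and let $J$ be an ideal of $A$.
Then $\Eq_\be(\O(J,X))\neq\mt$ if and only if $\be\in H_X$, or $\be>h_X^\tau$ for some $\tau\in\Tr(A)$ that vanishes on $J$.
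Moreover:
\begin{enumerate}
\item[(i)] $\Eq_\be(\T_X)\neq\mt$ if and only if $\be\geq\inf H_X$. Hence
\[
h_X=\max\big\{0,\ \inf\{h_X^\tau\mid\tau\in\Tr(A)\}\big\},
\]
and no $\O(J,X)$ has an equilibrium state at any $\be\in(0,h_X)$.
\item[(ii)] Suppose that $\Tr(A)\neq\mt$. If $h_X>0$, or if $h_X^\tau\geq0$ for all $\tau\in\Tr(A)$, then $h_X=\min H_X$.
\item[(iii)] We have $h_X^\tau\leq h_X^s\leq\log d$ for all $\tau\in\Tr(A)$, so $h_X\leq\max\{0,h_X^s\}$ when $\Tr(A)\neq\mt$.
If $\be>h_X^s$ then
\[
\Tr_\be(A)=\Tr(A),\qquad \Eq_\be(\T_X)=\Eq_\be^{\fty}(\T_X),\qquad \Eq_\be(\O(A,X))=\mt.
\]
\item[(iv)] If $h_X^\tau=h_X^s$ for all $\tau\in\Tr(A)$, then $\Eq_\be^\infty(\T_X)=\mt$ for all $\be>h_X$.
\item[(v)] If $A$ is abelian then $h_X^s=h_X^x=\max H_X$ for every unit decomposition $x$.
If this value is finite, then $\Avt_{h_X^s}(A)$ and $\Eq_{h_X^s}(\O(A,X))$ are non-empty.
\end{enumerate}
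\end{theorem}

\begin{proof}
By the Wold decomposition, Theorem \ref{T:fin} and Proposition \ref{P:spec}, the set $\Eq_\be(\O(J,X))$ is non-empty exactly when $\be\in H_X$ or some $\tau\in\Tr_\be(A)$ vanishes on $J$.
By \eqref{eq:root} and the root test,
\begin{equation}\label{eq:test}
h_X^\tau<\be \ \Longrightarrow\ \tau\in\Tr_\be(A) \ \Longrightarrow\ h_X^\tau\leq\be.
\end{equation}
In the borderline case $h_X^\tau=\be$ we have $\be\in H_X$.
This proves the first assertion.

Proposition \ref{P:spec} shows that $\inf H_X$ is attained whenever it is finite.
Taking $J=0$ now gives (i) and (ii).
For (iii), note that $\tau\psi^k(1)\leq\nor{\psi^k(1)}\leq d^k$ for every unit decomposition with $d$ elements.
This gives the inequalities, and the rest follows from \eqref{eq:test} and Propositions \ref{P:quot} and \ref{P:spec}.
In (iv) the set $H_X$ has at most one point, which is at most $h_X$ by (i), so Proposition \ref{P:spec} applies.

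For (v), fix $x$ and choose states $\tau_k$ of $A$ with $\tau_k\psi^k(1)=\nor{\psi^k(1)}$ for $k\geq1$.
Since $A$ is abelian, the state $\tau:=\sum_{k\geq1}\tau_k/(k(k+1))$ is tracial.
It satisfies $\tau\psi^k(1)\geq\nor{\psi^k(1)}/(k(k+1))$.
Hence $h_X^x\leq h_X^\tau\leq h_X^s\leq h_X^x$, and $h_X^s=\max H_X$ by (iii).
The last claim follows from Proposition \ref{P:spec}, Theorem \ref{T:inf} and Proposition \ref{P:quot}.
\end{proof}

\section{Comments and applications}\label{S:com}

\subsection{Conventions}

Our definitions differ from those of \cite{Kak17} in two places.

\begin{remark}
In \cite{Kak17} an eventually zero sequence is given growth rate $0$, whereas we give it $-\infty$.
The two conventions yield the same positive part $\max\{0,h\}$ for each entropy $h$.
So the formula for $h_X$, the inequalities between positive parts and all assertions about $\be>0$ are unaffected.
Theorem \ref{T:ent}(ii) also holds under the other convention.
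Indeed, if $\tau\psi^k(1)$ is eventually zero for some $\tau\in\Tr(A)$, then $h_X=0$, and this is the entropy assigned to $\tau$ in \cite{Kak17}.
If there is no such $\tau$ then the conventions agree on every tracial state.
\end{remark}

\begin{remark}\label{R:deg}
The proofs in \cite{Kak17} are carried out for unital left actions, and averaging traces are taken to be states.
Every tracial state with $\tau\psi=e^\be\tau$ on $A$ has exactly one multiple in $\Avt_\be(A)$, so Definition \ref{D:avt} differs only by a rescaling.
For degenerate left actions the rescaling is needed to have $\Psi(\tau)|_A=\tau$.
For example, let $A=\bC$ and $X=\bC^3$, and let $\phi_X(1_A)$ be a projection of rank two.
Then $\psi(1_A)=2\cdot1_A$ and $\psi(1)=3\cdot1_A$.
The only state of infinite type occurs at $\be=\log2$, and its value at $1_A$ is $2/3$.
\end{remark}

\subsection{Finite graphs}

Let $X$ be the correspondence of a finite graph, with the edges as the unit decomposition.
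Write $N_k(v)$ for the number of paths of length $k$ with source $v$, and put $h_v:=\limsup_k k^{-1}\log N_k(v)$.
A tracial state is a probability vector on the vertices, and $\tau\psi^k(1)=\sum_v\tau(v)N_k(v)$.
Hence $h_X^\tau=\max\{h_v\mid\tau(v)>0\}$, and $H_X$ is the set of the numbers $h_v$.

By Proposition \ref{P:spec}, states of infinite type occur exactly at the finite $h_v$.
By Theorem \ref{T:ent}, we have $h_X=\max\{0,\min_vh_v\}$ and $h_X^s=\max_vh_v$.
This locates the phase transitions found in \cite{HLRS15} and \cite[Section 8]{Kak17} without decomposing the graph into irreducible components.

\end{document}
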